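\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\alpha}
\newcommand{\CS}{C_{\mathfrak{S}}}
\newcommand{\D}{\mathscr{D}}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Optimal $L^p$ well-posedness for 1D NLS]{The optimal range of well-posedness and decay estimates for 1D nonlinear Schr\"odinger equations with data in $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exponents $1\le p\le2$ for which one dimensional Schr\"odinger equations with power-like nonlinearities of order $1<\A<5$ are locally well posed in $L^p$ in the twisted sense of Zhou and Hyakuna. The condition is $p\ge\max(\frac{\A-1}2,\frac{\A+1}\A)$, with the point where these two numbers coincide removed. For small data in the critical $L^p$-space, global existence and the $L^{p'}$-$L^p$ decay estimate hold when $\A$ exceeds the Strauss exponent $\frac{3+\sqrt{17}}2$. Gauge invariance does not lower these thresholds: for $\pm|u|^{\A-1}u$ with $\A\ne3$ below the Strauss exponent and $p<\frac{\A+1}\A$, Schwartz data tending to zero in $L^p$ can produce solutions that are unbounded in $L^{p'}$ at a prescribed time. We also enlarge the range of global well-posedness for large data, and the new range is optimal for $\A\le\frac{5+\sqrt{33}}4$.
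\end{abstract}
\maketitle

\section{Introduction}
We study the initial value problem
\begin{equation}\label{NLS}
iu_t+u_{xx}+N(u)=0,\qquad u|_{t=0}=\phi\in L^p(\R),\quad 1\le p\le2,
\end{equation}
where, for some $1<\A<5$,
\begin{equation}\label{power}
N(0)=0,\qquad |N(u)-N(v)|\le C(|u|^{\A-1}+|v|^{\A-1})|u-v|.
\end{equation}
The case $p=2$ is classical \cite{yT}. For $p<2$ the free group $U(t)=e^{it\partial_x^2}$ is unbounded on $L^p$, but
\begin{equation}\label{decay}
\|U(t)f\|_{p'}\le(4\pi|t|)^{-(\frac1p-\frac12)}\|f\|_p.
\end{equation}
Zhou \cite{Zhou} therefore looked for solutions whose twisted variable $U(-t)u(t)$ is continuous in $L^p$. We denote the class of such functions on an interval $I$ by $\CS(I;L^p)$. By \eqref{decay}, a bound for the twisted variable makes $u$ decay like a free solution. Zhou obtained local solutions in this class for $N(u)=|u|^2u$ and $1<p<2$. General nonlinearities were treated by Hyakuna \cite{H}, whose results we quote from the arXiv version.

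\medskip
\noindent\textbf{Proposition A} (\cite[Theorems 1.1--1.3]{H})\textbf{.}
{\itshape
\begin{enumerate}
\item Local well-posedness in $\CS(L^p)$ holds if $\max(\frac{\A-1}2,\frac{2(\A-1)}\A,\frac{\A+1}\A)<p\le2$.
\item If $4<\A<5$ and $p=\frac{\A-1}2$, small data give global solutions with bounded twisted variable.
\item If $N(u)=|u|^{\A-1}u$, $3\le\A<5$ and $\frac{(\A-1)(3\A+5)}{2(\A^2-2\A+5)}<p\le2$, all data give global solutions in $\CS(\R;L^p)$.
\end{enumerate}}

\medskip
The scaling critical exponent is $p=\frac{\A-1}2$. Scaling and Zhou's theorem suggest that, at least for gauge-invariant equations, (1) should hold for all $p>\max(1,\frac{\A-1}2)$ and (2) for all $3<\A<5$. The method of \cite{H} cannot reach this range, because it rests on the Fefferman--Stein restriction estimate, which needs $p>4/3$. We go below $4/3$ and find the exact range. It is smaller than the one suggested by scaling.

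The threshold involves the Strauss exponent $\A_S=\frac{3+\sqrt{17}}2=3.56\ldots$. This number is familiar from the construction of solutions with values in $L^{\A+1}$ by Strauss \cite{Strauss}, Cazenave--Weissler \cite{CW} and Kato \cite{Kato}. Those constructions do not control the twisted variable in $L^p$ or, for $p'<\A+1$, the $L^{p'}$-norm of the solution. For nonlinearities without gauge invariance, Miyazaki and Sobajima \cite{MS} showed that $\A_S$ is a threshold for the existence of scattering states. For gauge-invariant equations, in contrast, small data in weighted spaces scatter below $\A_S$; see \cite[Chapter 7]{Caz}. Dispersive decay at the mass-critical power, for data in $L^2\cap L^p$, is proved in \cite{FKVZ}.

\medskip
\noindent\textit{List of notation.}
\begin{itemize}
\item $\|\cdot\|_b$ is the norm of $L^b(\R)$, $b'$ is the conjugate exponent, and $\langle\cdot,\cdot\rangle$ is the $L^2$ pairing.
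\item $Uf$ is the function $U(t)f(x)$, and $\D F(t)=\int_0^tU(t-s)F(s)\,ds$. A solution of \eqref{NLS} means a solution of $u=U\phi+i\D N(u)$.
\item The $L^2$-solution is the maximal solution given by \cite{yT} for $\phi\in L^2$.
\item We fix
\[
r=\A+1,\qquad\kappa=\frac12-\frac1r,\qquad q_0=\frac2\kappa,\qquad\theta=1-\frac{\A-1}{2p},\qquad\frac2q+\frac1r=\frac1p.
\]
Thus $r'=\frac{\A+1}\A$. The conditions $\A<\A_S$, $\A\kappa<1$ and $\frac{\A-1}2<r'$ are equivalent.
\item $Z_T=L^q([0,T];L^r)$ if $p>r'$, and $Z_T=L^{q,\infty}([0,T];L^r)$ if $p=r'$. In the second case $\CS([0,T];L^p)\subset Z_T$ by \eqref{decay}.
\end{itemize}

\begin{thm}[Local well-posedness in the optimal range]\label{LWP}
Let $1<\A<5$, assume \eqref{power}, and let
\begin{equation}\label{range}
\max\Big(\frac{\A-1}2,\frac{\A+1}\A\Big)\le p\le2,\qquad(\A,p)\ne\Big(\A_S,\frac{\A_S-1}2\Big).
\end{equation}
For each $\phi\in L^p$ there is $T>0$ such that \eqref{NLS} has exactly one solution in $\CS([0,T];L^p)\cap Z_T$. If $\theta>0$, one can take $T\sim\|\phi\|_p^{-(\A-1)/\theta}$. The solution map is Lipschitz from a neighborhood of $\phi$ into $\CS([0,T];L^p)$. The solution belongs to $C((0,T];L^{p'})$, and to $L^\beta([0,T];L^\rho)$ whenever $p'<\rho<\infty$ and $\frac2\beta+\frac1\rho=\frac1p$.
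\end{thm}

\begin{thm}[Small critical data above the Strauss exponent]\label{SGWP}
Let $\A_S<\A<5$ and $p=\frac{\A-1}2$, and assume \eqref{power}. If $\|\phi\|_p$ is small enough, then \eqref{NLS} has a unique solution in $\CS(\R;L^p)\cap L^q(\R;L^r)$. It satisfies
\[
\sup_t\|U(-t)u(t)\|_p\le2\|\phi\|_p,\qquad\|u(t)\|_{p'}\le2(4\pi|t|)^{-(\frac1p-\frac12)}\|\phi\|_p,
\]
and $U(-t)u(t)$ converges in $L^p$ as $t\to\pm\infty$.
\end{thm}

\begin{thm}[Large data for the gauge-invariant equation]\label{LGWP}
Let $N(u)=\pm|u|^{\A-1}u$, $1<\A<5$, and
\[
\max\Big(\frac{\A+1}\A,\frac{3(\A-1)}{\A+1}\Big)\le p\le2.
\]
Then for every $\phi\in L^p$ the solution of Theorem \ref{LWP} extends to all times and belongs to $\CS(\R;L^p)$.
\end{thm}

\begin{thm}[Norm inflation outside the range]\label{ILL}
Let $T>0$ and $p\ge1$.
\begin{enumerate}
\item Let $1<\A<\A_S$ and $p<\frac{\A+1}\A$. Let $N(u)=\mu|u|^{\A-\ell}u^\ell$ with $\mu\in\C\setminus\{0\}$ and $\ell\in\Z$, and suppose that $N$ is not a polynomial in $u,\bar u$. Then there are Schwartz functions $\phi_n$ whose $L^2$-solutions $u_n$ exist on $[0,T]$, such that
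\[
\|\phi_n\|_p\to0,\qquad\|u_n(T)\|_{p'}\to\infty.
\]
In particular $\|U(-T)u_n(T)\|_p\to\infty$.
\item The same holds if $N(u)=|u|^{\A-1}u$ and $p<\frac{\A-1}2<2$.
\item Let $\A=\A_S$, $p=\frac{\A-1}2$, $N(u)=|u|^\A$ and $M>0$. There are Schwartz data of arbitrarily small $L^p$-norm whose $L^2$-solutions either do not exist on $[0,T]$ or satisfy $\sup_{[0,T]}\|U(-t)u(t)\|_p>M$.
\end{enumerate}
\end{thm}

Part (1) covers $\pm|u|^{\A-1}u$ for $\A\ne3$ and $|u|^\A$ for $\A\ne2$.

\medskip
\noindent\textbf{Other related results.} We take twisted local well-posedness to include the following property: on some fixed time interval, the $L^2$-solutions with Schwartz data small in $L^p$ exist and have uniformly bounded twisted variable in $L^p$. The theorems above and Remark \ref{same} then give the following.

\begin{cor}
Let $1<\A<5$ and $1\le p\le2$. Twisted local well-posedness in $L^p$ holds for every $N$ satisfying \eqref{power} if and only if \eqref{range} holds. For $\A\notin\{3,\A_S\}$, the same equivalence holds for the single nonlinearity $|u|^{\A-1}u$. For $\pm|u|^{\A-1}u$, the decay estimate of Theorem \ref{SGWP} is false whenever $3<\A<\A_S$.
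\end{cor}

\begin{rem}
The range of Theorem \ref{LGWP} is strictly larger than that of Proposition A(3). For $\A\le\frac{5+\sqrt{33}}4=2.68\ldots$ it is all of \eqref{range}, and so it is optimal. For $\A=3$ it is $p\ge3/2$, while the journal version of \cite{H} gives $p>9/5$, as recorded in \cite{H2}. In the cubic case integrability gives global solutions in larger spaces \cite{OW}, without a statement about the twisted $L^p$-norm.

We do not know whether Theorem \ref{LGWP} holds in all of \eqref{range} for larger $\A$. We also do not settle the excluded point of \eqref{range} for the gauge-invariant nonlinearity.
\end{rem}

\noindent\textbf{Strategy.}
By duality, the twisted $L^p$-norm of the Duhamel term is controlled by $\iint|u|^\A|Ug|$ with $g\in L^{p'}$. The approach of \cite{H} amounts to placing $Ug$ in a space-time Lebesgue space. We instead regard $|Ug|^2\,dx\,dt$ as a measure and estimate $Uf$ with respect to it, starting from the classical bilinear $L^2$ identity \cite{Fefferman,OT}. The estimates pass to nonlinear solutions through functions of bounded $2$-variation, as in \cite{KT,HHK}. Theorem \ref{LGWP} uses a splitting of the data, as in Vargas--Vega \cite{VV} and \cite{H}, but we estimate the mass of the large part directly.

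Theorem \ref{ILL}(1) has two ingredients. The first is the averaging device behind the theorem of Helson, Kahane, Katznelson and Rudin on operating functions \cite{HKKR}. It recovers $e^{i\re W}$ from translates of $N(W)$ when $N$ is not a polynomial. The second is that, on a fairly dense set, any polynomial phase agrees approximately, modulo one, with the real part of a sum of free plane waves whose coefficients are not too large. Hence $N(U\phi)$ can imitate a wave which focuses at time $T$.

\section{Key estimates}
Put $\Sigma=[1,2]\times\R$ and $I_j=[2^j,2^{j+1}]$.

\subsection{Strichartz type estimates}
A pair $(\beta,\rho)$ with $\rho\ge2$ is admissible if $\frac2\beta+\frac1\rho=\frac12$. We use the Strichartz estimates for such pairs freely \cite{Caz}. The pair $(q_0,r)$ is admissible, and $1-r/q_0=\frac{5-\A}4>0$. We also use Kato's estimate \cite{Kato}: for $1<p\le2$,
\begin{equation}\label{kato}
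\|Uf\|_{L^\beta(\R;L^\rho)}\lesssim\|f\|_p,\qquad p'<\rho<\infty,\quad\tfrac2\beta+\tfrac1\rho=\tfrac1p.
\end{equation}
Interpolation between \eqref{decay} and the Strichartz estimate gives
\begin{equation}\label{loc}
\|Uf\|_{L^{q_0}([1,2];L^r)}\lesssim\|f\|_p,\qquad r'\le p\le2.
\end{equation}
Set $d_j(u)=2^{j(\frac1{2p}-\frac3{2r})}\|u\|_{L^r(I_j\times\R)}$. By \eqref{loc} and scaling, $\sup_jd_j(Uf)\lesssim\|f\|_p$ for $r'\le p\le2$. Real interpolation between $p=r'$ and $p=2$ \cite[Theorem 5.6.1]{BL} improves this to
\begin{equation}\label{sum}
\|d_j(Uf)\|_{\ell^p(\Z)}\lesssim\|f\|_p,\qquad r'<p<2.
\end{equation}

\subsection{Bilinear estimates}
In this subsection it suffices to consider bounded functions $f,g$ of compact support.

\begin{lem}\label{bil}
If $2<b<\infty$ and $\frac1a=\frac12+\frac1b$, then
\begin{equation}\label{bil1}
\|Uf\,Ug\|_{L^2(\Sigma)}\lesssim\|f\|_{L^{a,1}}\|g\|_b.
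\end{equation}
If $\frac43\le p\le2$, $\frac{p'}2\le m\le2$ and $\frac1\sigma=\frac1p-\frac1{2m}$, then
\begin{equation}\label{bil2}
\|Uf\,Ug\|_{L^\sigma([1,2];L^m)}\lesssim\|f\|_p\|g\|_{p'}.
\end{equation}
\end{lem}

\begin{proof}
We have
\[
Uf\,\overline{Ug}=\frac1{4\pi t}\iint e^{i(x_1^2-x_2^2-2x(x_1-x_2))/4t}f(x_1)\overline{g(x_2)}\,dx_1dx_2.
\]
Split the integral at $|x_1-x_2|=K$. For the near part, Minkowski's inequality in $x_1$ and the unitarity of $U(t)$ bound the $L^2(\Sigma)$-norm by
\[
C\int|f(x_1)|\,\|g\|_{L^2(|x_2-x_1|\le K)}\,dx_1\lesssim K^{\frac12-\frac1b}\|f\|_1\|g\|_b.
\]
For the far part, use the variables $(x_1-x_2,x_1^2-x_2^2)$. This change is injective off the diagonal and has Jacobian $2|x_1-x_2|$. Plancherel's theorem in $(x/t,1/t)$ bounds the norm by
\[
C\Big(\iint_{|x_1-x_2|>K}\frac{|f(x_1)|^2|g(x_2)|^2}{|x_1-x_2|}\,dx_1dx_2\Big)^{1/2}\lesssim K^{-\frac1b}\|f\|_2\|g\|_b.
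\]
If $|f|\le1_E$, the choice $K=1/|E|$ gives the bound $C|E|^{1/a}\|g\|_b$. This proves \eqref{bil1}.

Let $\|F\|_{L^2(\Sigma)}\le1$. By \eqref{bil1} with $b=3$ and $b=6$, the operator $f\mapsto\int_1^2U(-t)(\overline F\,Uf)\,dt$ maps $L^{6/5,1}$ to $L^{3/2}$ and $L^{3/2,1}$ to $L^{6/5}$. By real interpolation it is bounded on $L^{4/3}$. This is \eqref{bil2} for $(p,m)=(\frac43,2)$. The cases $(p,m)=(2,1)$ and $(2,2)$ follow from the $L^\infty L^2$ and $L^8L^4$ Strichartz estimates. Bilinear complex interpolation gives the remaining cases.
\end{proof}

\begin{prop}\label{key}
Let $r'\le p\le2$ and let $J\subset[1,2]$ be an interval. Then
\begin{align}
\int_J\int_\R|Uf|^\A|Ug|&\lesssim|J|^{1/2}\|f\|_p^\A\|g\|_{p'}&&(1<\A\le3),\label{key1}\\
\iint_\Sigma|Uf|^{\A-1}|Ug|^2&\lesssim\|f\|_p^{\A-1}\|g\|_{p'}^2&&(3<\A<5).\label{key2}
\end{align}
\end{prop}

\begin{proof}
It is enough to treat $p=2$ and $p=r'$. Indeed, let $f_\zeta,g_\zeta$ be the analytic families of simple functions from the Riesz--Thorin argument. The integral of $|Uf_\zeta|^{e_1}|Ug_\zeta|^{e_2}$ over a compact subset of $\Sigma$ has subharmonic logarithm in $\zeta$ and is bounded on the strip. So the three lines theorem applies.

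For $p=2$, both left sides are bounded through H\"older's inequality in $L^r$ and the Strichartz estimate. This gives a factor $|J|^{(5-\A)/4}$, which is at most $|J|^{1/2}$ when $\A\le3$.

Let $p=r'$. For $\A\le3$, apply \eqref{bil2} with $m=r/2$, so that $\frac1\sigma=1-\frac2r\le\frac12$. The left side of \eqref{key1} is at most
\[
\|Uf\|_{L^\infty(J;L^r)}^{\A-1}\,|J|^{1/2}\,\|Uf\,Ug\|_{L^2(J;L^{r/2})},
\]
and \eqref{key1} follows.

For $\A>3$, let $\|g\|_r=1$ and $d\nu=|Ug|^2\,dx\,dt$ on $\Sigma$. By \eqref{decay} and \eqref{bil1},
\[
U:L^1\to L^\infty(\nu),\qquad U:L^{a,1}\to L^2(\nu),\quad\tfrac1a=\tfrac12+\tfrac1r,
\]
with norms independent of $g$. Apply real interpolation with parameter $\vartheta=\frac2{r-2}\in(0,1)$. Since $1-\vartheta+\vartheta/a=1/r'$, we get $U:L^{r'}\to L^{r-2,r'}(\nu)\subset L^{r-2}(\nu)$. This is \eqref{key2}.
\end{proof}

\subsection{$L^p$-Duhamel estimate}
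Let $X(I)$ be the Banach space of $u\in\CS(I;L^p)$ for which, with $v(t)=U(-t)u(t)$,
\[
\|u\|_{X(I)}=\sup_{t\in I}\|v(t)\|_p+\sup_{t_0<\dots<t_n}\Big(\sum_k\|v(t_k)-v(t_{k-1})\|_p^2\Big)^{1/2}<\infty.
\]
Write $X_T=X([0,T])$ and $X_\infty=X([0,\infty))$. The next lemma is the Koch--Tataru transfer principle \cite{KT,HHK}.

\begin{lem}\label{transfer}
Let $I\subset[0,\infty)$ be a closed interval and let $\|\cdot\|_Z$ be a weighted mixed Lebesgue norm on $I\times\R$. Suppose that for some $2<\rho<\infty$,
\[
\Big\|\sum_k1_{J_k}Uf_k\Big\|_Z\le A\Big(\sum_k\|f_k\|_p^\rho\Big)^{1/\rho}
\]
for all finite families of disjoint intervals $J_k\subset I$. Then $\|u\|_Z\lesssim_\rho A\|u\|_{X(I)}$.
\end{lem}

\begin{proof}
Let $\|u\|_{X(I)}=1$. Define a step function $v_n$ by resetting its value to $v(t)$ each time $v$ has moved by $2^{-n}$ in $L^p$. It has at most $1+4^n$ steps, and $\sup_t\|v-v_n\|_p\le2^{-n}$. Hence $\|U(t)(v_{n+1}-v_n)\|_Z\lesssim A2^{-n}4^{n/\rho}$, which is summable. By \eqref{decay}, $U(t)v_n(t)\to u$ almost everywhere. Fatou's lemma completes the proof.
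\end{proof}

In particular, \eqref{kato} and \eqref{loc} hold for $u\in X(I)$, with $\|u\|_{X(I)}$ on the right, because their time exponents exceed $2$.

For an interval $J$ define
\begin{align*}
\Omega(u;J)&=\sup\Big\{\int_J\int_\R|u|^\A|Ug|:\ g\in\mathcal S,\ \|g\|_{p'}\le1\Big\},\\
\|u\|_{Y(J)}&=\sup\Big(\sum_k\Omega(u;J_k)^2\Big)^{\frac1{2\A}},
\end{align*}
where the last supremum is over finite partitions of $J$ into intervals. Put
\[
\|u\|_{Y_T}=\Big(\sum_j\|u\|_{Y(I_j\cap[0,T])}^\A\Big)^{1/\A}.
\]
The functionals $\|\cdot\|_{Y(J)}$ and $\|\cdot\|_{Y_T}$ satisfy the triangle inequality.

\begin{prop}\label{duh}
Assume \eqref{range}. For closed intervals $J\subset[1,2]$,
\begin{equation}\label{Yloc}
\|u\|_{Y(J)}^\A\lesssim|J|^{\frac{5-\A}8}\|u\|_{X(J)}^\A.
\end{equation}
For $T<\infty$, and also for $T=\infty$ if $\theta=0$ (with $T^0=1$),
\begin{equation}\label{YX}
\|u\|_{Y_T}\lesssim T^{\theta/\A}\|u\|_{X_T}.
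\end{equation}
If $u_1,u_2\in X_T$ and $|F|\le|u_1|^{\A-1}|u_2|$, then $\D F\in X_T$ and
\begin{equation}\label{DY}
\|\D F\|_{X_T}\lesssim\|u_1\|_{Y_T}^{\A-1}\|u_2\|_{Y_T}.
\end{equation}
\end{prop}

\begin{proof}
Let $J\subset[1,2]$ and $\|g\|_{p'}\le1$. Suppose first that $\A\le3$. For disjoint $J_k\subset J$ we have
\[
\sum_k|J_k|^{1/2}\|f_k\|_p^\A\le|J|^{1/2}\Big(\sum_k\|f_k\|_p^{2\A}\Big)^{1/2}.
\]
By \eqref{key1}, Lemma \ref{transfer} applies to $Z=L^\A(|Ug|\,dx\,dt)$ with $\rho=2\A$. It gives $\Omega(u;J)\lesssim|J|^{1/2}\|u\|_{X(J)}^\A$.

If $\A>3$, apply the lemma to \eqref{key2}, with $Z=L^{\A-1}(|Ug|^2dx\,dt)$ and $\rho=\A-1$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{Om}
\Omega(u;J)\lesssim\|u\|_{L^r(J\times\R)}^{r/2}\|u\|_{X(J)}^{(\A-1)/2}.
\end{equation}
Since $|J|$ and $\|u\|_{L^r(J\times\R)}^r$ are additive in $J$, in both cases $\|u\|_{Y(J)}^\A$ obeys the same bound as $\Omega(u;J)$. Together with \eqref{loc} and H\"older's inequality in time, this proves \eqref{Yloc}.

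Rescaling \eqref{Yloc} gives $\|u\|_{Y(I_j\cap[0,T])}^\A\lesssim2^{j\theta}\|u\|_{X_T}^\A$. This proves \eqref{YX} when $\theta>0$. If $\theta=0$, then $\A>3$ and $r'<p<2$, and rescaling \eqref{Om} gives
\[
\|u\|_{Y_T}^\A\lesssim\|u\|_{X_T}^{(\A-1)/2}\sum_jd_j(1_{[0,T]}u)^{r/2}.
\]
As $r/2>2>p$, the sum is $O(\|u\|_{X_T}^{r/2})$ by \eqref{sum} and Lemma \ref{transfer} with $\rho=r/2$.

Finally, by duality and H\"older's inequality,
\[
\Big\|\int_JU(-s)F(s)\,ds\Big\|_p\le\Omega(u_1;J)^{1-\frac1\A}\,\Omega(u_2;J)^{\frac1\A}.
\]
So the twisted variable of $\D(1_{I_j}F)$ is continuous, by the rescaled form of \eqref{Yloc}. Moreover
\[
\|\D(1_{I_j}F)\|_{X_T}\le2\|u_1\|_{Y(I_j\cap[0,T])}^{\A-1}\|u_2\|_{Y(I_j\cap[0,T])}.
\]
Summing in $j$ with H\"older's inequality gives \eqref{DY}.
\end{proof}

\section{Proof of Theorems \ref{LWP} and \ref{SGWP}}
We treat positive times only, since $\bar u(-t)$ solves an equation of the same class. Put $\mathscr Tu=U\phi+i\D N(u)$. By \eqref{power} and Proposition \ref{duh},
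\begin{align*}
\|\mathscr Tu-U\phi\|_{X_T}&\lesssim\|u\|_{Y_T}^\A,\\
\|\mathscr Tu_1-\mathscr Tu_2\|_{X_T}&\lesssim T^{\theta/\A}\big(\|u_1\|_{Y_T}^{\A-1}+\|u_2\|_{Y_T}^{\A-1}\big)\|u_1-u_2\|_{X_T}.
\end{align*}
Suppose that $\|U\phi\|_{Y_T}\le\eta$ and that $T^{\theta/\A}\eta^{\A-1}$ is small. By \eqref{YX}, $\mathscr T$ is then a contraction of the closed set $\{u\in X_T:\|u\|_{Y_T}\le2\eta\}$. The fixed point is Lipschitz in $\phi$ among such data.

If $T^\theta\|\phi\|_p^{\A-1}$ is small, we can take $\eta=CT^{\theta/\A}\|\phi\|_p$, and we obtain
\begin{equation}\label{close}
\|u-U\phi\|_{X_T}\lesssim T^\theta\|\phi\|_p^\A.
\end{equation}
This gives the stated existence time when $\theta>0$. When $\theta=0$ it gives a solution in $X_\infty$ for small data.

If $\theta=0$ and $\phi$ is arbitrary, fix a small $\eta$. The series defining $\|U\phi\|_{Y_\infty}^\A$ converges, so $\|U\phi\|_{Y_T}\le\eta/2$ for small $T$. By \eqref{YX}, the contraction argument then applies to all data near $\phi$.

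The solution lies in the spaces $L^\beta L^\rho$ by \eqref{kato} and Lemma \ref{transfer}. Continuity in $L^{p'}$ and the decay estimate follow from \eqref{decay} and the density of $\mathcal S$ in $L^p$. A function of finite $2$-variation on $[0,\infty)$ has a limit at infinity, which gives the last assertion of Theorem \ref{SGWP}.

It remains to prove uniqueness. Let $u_1,u_2\in Z_T$ be solutions which agree up to time $t_0$, and let $J=[t_0,t_0+\tau]$. The function $h=\|u_1-u_2\|_r$ satisfies
\[
h(t)\lesssim\int_{t_0}^t(t-s)^{-\kappa}(\|u_1\|_r+\|u_2\|_r)^{\A-1}h\,ds.
\]
Note that $\frac1q+1-\kappa=\frac\A q+\theta$. If $p>r'$, then $\frac1q<\kappa$, and the Hardy--Littlewood--Sobolev inequality gives
\[
\|h\|_{L^q(J)}\lesssim\tau^\theta\big(\|u_1\|_{L^q(J;L^r)}+\|u_2\|_{L^q(J;L^r)}\big)^{\A-1}\|h\|_{L^q(J)}.
\]
If $p=r'$, then $\frac1q=\kappa$ and $\theta>0$. The same inequality then holds with $L^{q,\infty}$ in place of $L^q$, because convolution with $|t|^{-\kappa}$ maps $L^1$ to $L^{q,\infty}$. In both cases $h=0$ on $J$ for small $\tau$. \qed

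\begin{rem}\label{same}
If also $\phi\in L^2$, then $u$ is the $L^2$-solution on all of $[0,T]$. Indeed $q\le q_0$, so the two solutions agree for short times by uniqueness. For $t_0>0$ we have $u\in L^{q_0}([t_0,T];L^r)$ by \eqref{loc}, so the Strichartz estimates give $u\in C([t_0,T];L^2)$.
\end{rem}

\section{Proof of Theorem \ref{LGWP}}
The case $p=2$ is known, so let $p<2$. Note that $\theta>0$. Let $T^*$ be the supremum of the $T$ for which a solution exists in $X_T$, and suppose that $T^*<\infty$. After rescaling we may assume $T^*=3/2$.

\subsection{An a priori bound via splitting}
\begin{prop}\label{apriori}
We have $u\in L^\beta([1,T^*);L^\rho)$ for all admissible $(\beta,\rho)$ with $r\le\rho<\infty$.
\end{prop}

\begin{proof}
Let $f=U(-1)u(1)$, which we may assume is nonzero. For large $\lambda$ put
\[
z=U(f1_{|f|>\lambda}),\qquad w=u-z,\qquad M=\lambda^{1-p/2}\|f\|_p^{p/2}.
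\]
Then $\|w(1)\|_2\le M$. By \eqref{decay}, uniformly for $t\in[1,2]$,
\[
\|z(t)\|_\rho\lesssim1\quad(\rho\ge p'),\qquad\|z(t)\|_\infty=o(\lambda^{1-p})\quad(\lambda\to\infty).
\]
For $T<T^*$ we have $u\in L^{q_0}([1,T];L^r)$, and so $N(u)\in L^{q_0'}([1,T];L^{r'})$. Since $iw_t+w_{xx}+N(u)=0$, the function $w$ lies in $C([1,T];L^2)$ and in all admissible spaces. It obeys the usual mass identity $\frac d{dt}\|w\|_2^2=2\re\langle iN(u),w\rangle$. As $N(u)\bar u$ is real,
\begin{equation}\label{mass}
\Big|\frac d{dt}\|w\|_2^2\Big|\le2\int|u|^\A|z|\,dx\lesssim1+\int|z||w|^\A\,dx.
\end{equation}

Suppose that $\|w(t)\|_2\le K$ on $[1,T]$, where $K\ge1$. For intervals $J\subset[1,T]$ and admissible $(\beta,\rho)$, the Strichartz estimates give
\[
\|w\|_{L^\beta(J;L^\rho)}\lesssim K+|J|^{\frac{5-\A}4}\big(1+\|w\|_{L^{q_0}(J;L^r)}\big)^\A.
\]
A continuity argument yields
\begin{equation}\label{step}
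\|w\|_{L^\beta(J;L^\rho)}\lesssim K\qquad\text{if }|J|\le\delta:=cK^{-\frac{4(\A-1)}{5-\A}}.
\end{equation}
It therefore suffices to bound $\|w(t)\|_2$ on $[1,T^*)$ for one value of $\lambda$.

If $\A\le2$, then $|z||w|^\A\le|z|^r+|z|^{\A-1}|w|^2$. The bound follows from \eqref{mass} and Gronwall's lemma.

Let $\A>2$, and suppose that $\|w(t)\|_2\le2M$ on $[1,T]$. Apply \eqref{step} with $K=2M$ and the pair $(\frac{4\A}{\A-2},\A)$, on $O(1/\delta)$ intervals. This gives
\[
\int_1^T\|w\|_\A^\A\,dt\lesssim\delta^{-\frac{\A-2}4}M^\A\sim M^{2+\frac{4(\A-2)}{5-\A}}.
\]
By \eqref{mass}, for $t\in[1,T]$,
\[
\|w(t)\|_2^2\le M^2+C+o\Big(\lambda^{1-p+\frac{2(2-p)(\A-2)}{5-\A}}\Big)M^2.
\]
The exponent of $\lambda$ is nonpositive exactly when $p\ge\frac{3(\A-1)}{\A+1}$. For large $\lambda$, independent of $T$, the right side is thus at most $2M^2$. By continuity, $\|w(t)\|_2\le2M$ on $[1,T^*)$.
\end{proof}

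\subsection{Persistence of the twisted variable}
Let $m=\min(r/2,2)$ and $\frac1\sigma=\frac1p-\frac1{2m}$. We have $p\ge r'$, and $p\ge3/2$ if $\A\ge3$. Hence \eqref{bil2} applies and $2<\sigma<\infty$.

Put $\rho=(\A-1)m'\ge r$, and let $(\beta,\rho)$ be admissible. The inequality $\frac{\A-1}\beta\le\frac1{\sigma'}$ is equivalent to $\frac1p\le\frac{7-\A}4$. This is trivial for $\A\le3$. For $\A>3$ it follows from $\frac1p\le\frac{\A+1}{3(\A-1)}$, because
\[
3(\A-1)(7-\A)-4(\A+1)=(3\A-5)(5-\A)\ge0.
\]
So Proposition \ref{apriori} shows that $V=|u|^{\A-1}$ belongs to $L^{\sigma'}([1,T^*);L^{m'})$.

Let $1\le t_0<T<T^*$. By duality, \eqref{bil2} and Lemma \ref{transfer}, for $J\subset[t_0,T]$,
\[
\Big\|\int_JU(-s)N(u)\,ds\Big\|_p\lesssim\|V\|_{L^{\sigma'}(J;L^{m'})}\|u\|_{X([t_0,T])}.
\]
Since $\sigma'<2$, summation over partitions gives
\[
\|u\|_{X([t_0,T])}\le\|U(-t_0)u(t_0)\|_p+C\|V\|_{L^{\sigma'}([t_0,T^*);L^{m'})}\|u\|_{X([t_0,T])}.
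\]
For $t_0$ near $T^*$ the last term can be absorbed, uniformly in $T$. Thus $U(-t)u(t)$ has finite $2$-variation up to $T^*$, and it converges in $L^p$ as $t\to T^*$. By \eqref{Yloc} and the proof of \eqref{DY}, the contraction argument can be restarted in $X([T^*,T^*+\tau])$ for small $\tau$. This contradicts the definition of $T^*$. \qed

\section{Proof of Theorem \ref{ILL}}
\noindent\textit{Notation for this section.} Let $e(x)=e^{2\pi ix}$. Write $x=[x]+\{x\}$ with $[x]\in\Z$ and $-\frac12\le\{x\}<\frac12$. For $k\in\R$ put $E_k(y,s)=e(ky-k^2s)$.

\subsection{Polynomial phases from free plane waves}
We use Mahler's theorem \cite{Mahler}: for each $n$ there are $c,C>0$ such that $|Q(\pi)|\ge c\,h^{-C}$ for every nonzero integer polynomial $Q$ of degree at most $n$ and height $h$.

It gives a quantitative form of Kronecker's theorem. Let $\omega_0,\dots,\omega_n$ be fixed nonzero rational multiples of distinct nonnegative powers of $\pi$. Then there is $C$ such that, for all small $\eta>0$ and all real $g_0,\dots,g_n$,
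\begin{equation}\label{kron}
\text{some real $\lambda$ with $|\lambda|\le\eta^{-C}$ satisfies $|\{\lambda\omega_b-g_b\}|\le\eta$ for all $b$.}
\end{equation}
To see this, take a rescaled bump function $F\ge0$ of mean one on $\R^{n+1}/\Z^{n+1}$, supported in the $\eta$-cube about $g$. Then
\[
\Big|\frac1\Lambda\int_0^\Lambda F(\lambda\omega)\,d\lambda-1\Big|\le\frac1\Lambda\sum_{k\ne0}\frac{|\widehat F(k)|}{|k\cdot\omega|}\le\frac{\eta^{-C'}}\Lambda,
\]
which is less than one for $\Lambda=2\eta^{-C'}$.

\begin{lem}\label{phase}
Let $D\ge1$ and $0<\varepsilon<1$. There are an integer $n_0$ and arbitrarily large numbers $H$ with the following property. Put $\delta=H^{-\varepsilon/n_0}$. There is a set $\mathcal K\subset[-1,1]$ with at most $n_0$ elements such that, on
\[
\mathcal B=\{(y,s):\ |y|,|s|<H/2,\ \ |E_k(y,s)-1|\le\delta\text{ for all }k\in\mathcal K\},
\]
we have $|\{y\}|+|\{s\}|\lesssim\delta$. Moreover, for every real polynomial $P$ in two variables of degree at most $D$, there is a finite sum $W=\sum c_kE_k$ with $|k|\le4n_0$ and $\sum|c_k|\le H^\varepsilon$ such that
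\[
\big|e(\re W(y,s))-e(P([y],[s]))\big|\le\tfrac1{10}\qquad\text{on }\mathcal B.
\]
\end{lem}

\begin{proof}
We take $H=B^d$. The integer $d$ will be chosen in terms of $D$ and $\varepsilon$, and then the integer $B$ tends to infinity. Implicit constants may depend on $d$ and $D$, but not on $B$, $P$ or $(y,s)$. Put $n_0=(d+1)(d+3)$ and
\[
\mathcal K=\big\{\pm\tfrac12B^{-i},\ \tfrac12(B^{-i}+B^{-j}):\ 0\le i,j\le d\big\}.
\]
Let $(y,s)\in\mathcal B$. Set $y_i=\{B^{-i}y\}$ for $0\le i\le d$ and $s_l=\{B^{-l}s\}$ for $0\le l\le2d$. The identities
\[
E_{a/2}\overline{E_{-a/2}}=e(ay),\qquad E_{(a+b)/2}\overline{E_{a/2}E_{b/2}}=e(-abs/2)
\]
show that all $y_i$ and $s_l$ are $O(\delta)$.

Identify $n\in\R^{d+1}$ with the polynomial $n(w)=\sum n_iw^i$. Define linear functionals on polynomials by $\mathsf y(w^i)=y_i$ and $\mathsf s(w^l)=s_l$, and put
\[
\mathcal E(n)=e\big(\mathsf y(n)-\mathsf s(n^2)\big).
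\]
For $n\in\Z^{d+1}$ this is a plane wave: $\mathcal E(n)=E_{n(1/B)}(y,s)$.

\smallskip
\noindent\textbf{Step 1: integer-valued forms.} For polynomials $\nu\in\R^d$ of degree less than $d$, let
\[
A(\nu)=\mathsf y\big((Bw-1)\nu\big),\qquad\Gamma(\nu)=-\mathsf s\big((Bw-1)^2\nu^2\big).
\]
The numbers $By_{i+1}-y_i$ and $Bs_{l+1}-s_l$ are integers. So $A$ is a linear form and $\Gamma$ is a quadratic form, with integer coefficients of size $O(B)$ and $O(B^2)$ respectively. Consequently
\[
A(\nu)^a\,\Gamma(\nu)^b=\sum_{|\beta|=a+2b}m_{\beta,b}\,\nu^\beta,\qquad m_{\beta,b}=m_{\beta,b}(y,s)\in\Z,\quad|m_{\beta,b}|\lesssim B^{|\beta|}.
\]
Take $\nu_*=\sum_{i<d}B^iw^i$, so that $(Bw-1)\nu_*=B^dw^d-1$. Since $|y|,|s|<B^d/2$,
\[
A(\nu_*)=y-\{y\}=[y],\qquad\Gamma(\nu_*)=-(s-2s+\{s\})=[s].
\]
Hence there are real numbers $g_{\beta,b}$, independent of $(y,s)$, such that
\begin{equation}\label{Pexp}
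P([y],[s])=\sum_{|\beta|\le2D}\ \sum_{0\le b\le|\beta|/2}g_{\beta,b}\,m_{\beta,b}.
\end{equation}

\noindent\textbf{Step 2: matching modulo one.} The coefficient of $\nu^\beta$ in the Taylor series of $\mathcal E((Bw-1)\nu)=e(A(\nu)+\Gamma(\nu))$ is
\[
T_\beta=\sum_{0\le b\le|\beta|/2}\frac{(2\pi i)^{|\beta|-b}}{(|\beta|-2b)!\,b!}\,m_{\beta,b}.
\]
As $\re((1+i)i^j)=\pm1$ for every $j$, we have $\re((1+i)T_\beta)=\sum_b\omega_{|\beta|,b}\,m_{\beta,b}$. Here $\omega_{|\beta|,b}$ is a nonzero rational multiple of $\pi^{|\beta|-b}$.

For each $\beta$ apply \eqref{kron} with $\eta=B^{-2D-1}$ and targets $g_{\beta,b}$. We get real numbers $\lambda_\beta$ with $|\lambda_\beta|\le B^{C_1}$, where $C_1$ depends on $D$ but not on $d$. Since the $m_{\beta,b}$ are integers of size $O(B^{2D})$, \eqref{Pexp} shows that $W_0=(1+i)\sum_{|\beta|\le2D}\lambda_\beta T_\beta$ satisfies
\[
\re W_0\equiv P([y],[s])+O(1/B)\pmod1.
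\]

\noindent\textbf{Step 3: replacing derivatives by plane waves.} By the chain rule, $W_0$ is a linear combination of the derivatives of $\mathcal E$ at $n=0$ of order at most $2D$. The coefficients are $O(B^{C_1+2D})$ and do not depend on $(y,s)$.

Truncate the exponential series for $\mathcal E$ after $n_0$ terms. This gives a polynomial $\mathcal P(n)$ of degree less than $2n_0$, and $\mathcal E-\mathcal P=O(\delta^{n_0})$ in $C^{2D}([0,2n_0]^{d+1})$. By Lagrange interpolation, each derivative of $\mathcal P$ at $0$ is a fixed linear combination of the values of $\mathcal P$ on $\{0,\dots,2n_0\}^{d+1}$. Replacing these values by those of $\mathcal E$, we obtain a sum $W=\sum c_kE_k$ with $|k|\le4n_0$ and
\[
\sum|c_k|\lesssim B^{C_1+2D},\qquad|W-W_0|\lesssim B^{C_1+2D}\delta^{n_0}=B^{C_1+2D-\varepsilon d}.
\]
Choose $d>(C_1+2D)/\varepsilon$ and let $B$ be large.
\end{proof}

\subsection{The first Picard iterate}
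Let $N$ and $\A<\A_S$ be as in Theorem \ref{ILL}(1). For large $L$ put $h=L^{-2}$, and consider the free solutions
\[
z_a(t,x)=(4\pi(h+it))^{-1/2}e^{-\frac{(x-a)^2}{4(h+it)}}\quad(a\in\R),\qquad G(t,x)=z_0(t-2,x).
\]
They satisfy $\|z_a(0)\|_b=\|G(2)\|_b\sim L^{1/b'}$. For a finite sum $z=\sum c_az_a$ write $|z|_*=\sum|c_a|$. Set
\[
\mathcal I[F]=\frac1L\int_0^2\!\int_\R F\,\overline G\,dx\,dt,\qquad\tau=\tau(L)=\sup_{|z|_*\le1}|\mathcal I[N(z)]|.
\]
By \eqref{decay}, $\|z(t)\|_r\lesssim L^{1/r}t^{-\kappa}|z|_*$ and $\|G(t)\|_r\lesssim L^{1/r}(2-t)^{-\kappa}$. Since $\A\kappa<1$,
\begin{equation}\label{triv}
\frac1L\int_0^2\!\int_\R|z|^{\A-1}|\tilde z||G|\lesssim|z|_*^{\A-1}|\tilde z|_*.
\end{equation}
In particular $\tau\lesssim1$. The next proposition says that this bound is almost attained.

\begin{prop}\label{picard}
For every $\gamma_0>0$ there are arbitrarily large $L$ with $\tau(L)>L^{-\gamma_0}$.
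\end{prop}

\begin{proof}
\textbf{Step 1: from $N$ to exponentials.} We claim that, for all finite sums $z$,
\begin{equation}\label{katz}
\big|\mathcal I[N(z_0)e^{i\re(z/z_0)}]\big|\lesssim\tau^{\frac1{\A+3}}(1+|z|_*)^\A.
\end{equation}
Regard $N$ as a tempered distribution on $\C=\R^2$. By homogeneity and rotation symmetry, $\widehat N(\eta)=c|\eta|^{-\A-2}e^{i\ell\arg\eta}$ for $\eta\ne0$. We have $c\ne0$, since otherwise $N$ would be a polynomial.

Choose $\chi_0\in\mathcal S(\R^2)$ with $\chi_0(0)=1$ and Fourier support in $|\eta|\le\frac12$. For $\Lambda\ge1$ let $f_\Lambda(\zeta)=e^{i\re\zeta}\chi_0(\zeta/\Lambda)$. Its Fourier support lies in the disc $|\eta-1|\le\frac12$. Fix $\psi\in\mathcal S(\R^2)$ such that $\widehat\psi$ vanishes near $0$ and equals $1/\widehat N$ near that disc. Then $k_\Lambda=f_\Lambda*\psi$ satisfies
\[
N*k_\Lambda=f_\Lambda,\qquad\int|k_\Lambda(\zeta)|(1+|\zeta|)^\A\,d\zeta\lesssim\Lambda^{\A+2}.
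\]
Since $N(a)N(b)=\mu N(ab)$,
\[
N(z_0)f_\Lambda(z/z_0)=\mu\int N(z-\zeta z_0)k_\Lambda(\zeta)\,d\zeta.
\]
Also $|f_\Lambda(\zeta)-e^{i\re\zeta}|\lesssim|\zeta|/\Lambda$. By the definition of $\tau$ and \eqref{triv}, the left side of \eqref{katz} is $O\big((\tau\Lambda^{\A+2}+\Lambda^{-1})(1+|z|_*)^\A\big)$. Optimizing in $\Lambda$ proves the claim.

\smallskip
\noindent\textbf{Step 2: the phase in a small window.} Fix $0<\gamma<\frac12$, and apply Lemma \ref{phase} with $\varepsilon=\gamma/2$ and an integer $D>2+2/\gamma$. From now on constants may depend on $\gamma$. Put
\[
L=H^{1/2},\qquad\varrho=L^{-\gamma}=H^{-\varepsilon}=\delta^{n_0},\qquad K=\varrho L.
\]
On the window $\mathcal W=\{|t-1|\le3\varrho,\ |x|\le3K\}$ we use the coordinates
\[
y=-\frac{Kx}{4\pi t},\qquad s=-\frac{K^2}{8\pi}\Big(\frac1t-1\Big).
\]
There $|y|\lesssim K^2$ and $|s|\lesssim\varrho K^2$, so both are less than $H/2$. Let
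\[
R_a=\frac{z_a}{z_0}=\exp\frac{2ax-a^2}{4(h+it)},\qquad\widetilde E_k=e\Big(-\frac{k^2K^2}{8\pi}\Big)R_{kK}.
\]
Since $hK^2=\varrho^2$, for bounded $k$ we have on $\mathcal W$
\begin{equation}\label{approx}
\widetilde E_k=E_k(y,s)+O(\varrho^2).
\end{equation}
Likewise, on $\mathcal W$ and as $L\to\infty$,
\[
N(z_0)\overline G=c_0\,e(\Phi)(1+o(1)),\qquad\Phi=\frac{x^2}{8\pi}\Big(\frac\ell t+\frac1{2-t}\Big),
\]
with a constant $c_0\ne0$.

In the new coordinates $\Phi=K^{-2}y^2F(s/K^2)$, where $F$ is analytic near $0$ and independent of $L$. Thus $\nabla_{y,s}\Phi=O(1)$. Replacing $F$ by its Taylor polynomial of degree $D-2$ changes $\Phi$ by $O(K^2\varrho^{D-1})=o(1)$. So there is a real polynomial $P$ of degree at most $D$ with $\Phi=-P([y],[s])+o(1)$ at the points of $\mathcal W$ where $(y,s)\in\mathcal B$.

Let $W=\sum c_kE_k$ be given by Lemma \ref{phase}, and put $z^W=2\pi z_0\sum c_k\widetilde E_k$. This is a finite sum of the $z_a$ with $|z^W|_*\le2\pi/\varrho$. By \eqref{approx}, $z^W/z_0=2\pi W+O(\varrho)$ on $\mathcal W$. Therefore, for large $L$,
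\begin{equation}\label{aligned}
\big|N(z_0)\overline G\,e^{i\re(z^W/z_0)}-c_0\big|\le\tfrac12|c_0|\qquad\text{if }(t,x)\in\mathcal W\text{ and }(y,s)\in\mathcal B.
\end{equation}

\noindent\textbf{Step 3: localization.} Let $\chi\in C_c^\infty(-1,1)$ satisfy $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$. On $(0,2)\times\R$ define
\[
\Psi=\prod_\pm\chi\Big(\frac{\log|R_{\pm L}|+1/4}\varrho\Big)\prod_{k\in\mathcal K}\chi\Big(\frac{2|\widetilde E_k-1|}\delta\Big).
\]
We have the exact formula
\[
\log|R_{\pm L}|=\frac{\pm2x/L-1}{4(h^2+t^2)}.
\]
So the first product vanishes outside $\mathcal W$, and it equals one when $|t-1|\le\varrho/4$ and $|x|\le K/4$. By \eqref{approx}, the estimate \eqref{aligned} holds wherever $\Psi\ne0$. Also $\Psi=1$ at the points of a box $\{|y|\le cK^2,\ |s|\le c\varrho K^2\}$ where $|E_k-1|\le\delta/8$ for all $k\in\mathcal K$.

These points fill a proportion $\gtrsim\delta^{n_0}=\varrho$ of the box. This is the usual pigeonhole bound for Bohr sets. Divide the box of half the size into $O(\delta^{-n_0})$ classes, on each of which every character $E_k$, $k\in\mathcal K$, varies by at most $\delta/8$. Then translate the largest class by minus one of its points.

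In the variables $(t,x)$ the set $\{\Psi=1\}$ therefore has measure $\gtrsim\varrho^2K=\varrho^3L$. By \eqref{aligned},
\begin{equation}\label{lower}
\big|\mathcal I[N(z_0)\Psi e^{i\re(z^W/z_0)}]\big|\gtrsim\varrho^3.
\end{equation}

On the other hand, each factor of $\Psi$ is a smooth compactly supported function of one ratio $R_a$. By Fourier inversion it equals $\int m(\eta)e^{i\re(\eta z_a/z_0)}\,d\eta$ for some $m\in\mathcal S(\R^2)$. The quantity $\int|m|(1+|\eta|)^\A\,d\eta$ is $O(\varrho^{-\A-2})$ for each of the first two factors. It is $O(\delta^{-\A})$ for each of the other factors, of which there are at most $n_0$. Insert these representations in \eqref{lower} and apply \eqref{katz} under the integrals. We get
\[
\varrho^3\lesssim\tau^{\frac1{\A+3}}\,\varrho^{-2(\A+2)}\,\delta^{-\A n_0}\,\varrho^{-\A}=\tau^{\frac1{\A+3}}\varrho^{-4\A-4}.
\]
Hence $\tau\gtrsim L^{-\gamma(\A+3)(4\A+7)}$, and $\gamma$ was arbitrarily small.
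\end{proof}

\subsection{Proof of (1)}
By scaling we may take $T=2$. Let $\Delta=\frac1r-\frac1{p'}>0$. Choose $\sigma,\gamma_0>0$ with $\gamma_0<(\A-1)\sigma$ and $\A\sigma+\gamma_0<\Delta$. By Proposition \ref{picard}, for arbitrarily large $L$ there is $z$ with $|z|_*\le1$ and $|\mathcal I[N(z)]|\ge L^{-\gamma_0}$. Put $a=L^{-1/r-\sigma}$ and $\phi=az(0)\in\mathcal S$. Then
\[
\|\phi\|_{r'}\lesssim L^{-\sigma},\qquad\|\phi\|_p\lesssim L^{-\sigma-\Delta}\to0.
\]
Since $\A<\A_S$, Theorem \ref{LWP} applies with the endpoint exponent $r'$ and gives a solution $u$ on $[0,2]$. It is the $L^2$-solution by Remark \ref{same}. By \eqref{close} and \eqref{decay},
\[
\|az(t)\|_r\lesssim L^{-\sigma}t^{-\kappa},\qquad\|u(t)-az(t)\|_r\lesssim L^{-\A\sigma}t^{-\kappa}.
\]
Thus
\[
\int_0^2\!\int|N(u)-N(az)||G|\lesssim L^{\frac1r-(2\A-1)\sigma},\qquad\Big|\int_0^2\!\int N(az)\overline G\Big|\ge L^{\frac1r-\A\sigma-\gamma_0}.
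\]
The second quantity dominates the first and tends to infinity. By the integral equation,
\[
\langle u(2),G(2)\rangle=\langle\phi,G(0)\rangle+i\int_0^2\!\int N(u)\overline G,
\]
and $|\langle\phi,G(0)\rangle|\le\|\phi\|_1\|G(0)\|_\infty\lesssim1$. Since $\|G(2)\|_p\sim L^{1/p'}$, we conclude that
\[
\|u(2)\|_{p'}\gtrsim L^{\Delta-\A\sigma-\gamma_0}\to\infty.\qquad\qed
\]

\subsection{Proof of (2) and (3)}
For (2), let $Q\in\mathcal S$ be the positive solution of $Q''-Q+Q^\A=0$, and consider the standing waves $u=\lambda^{2/(\A-1)}e^{i\lambda^2t}Q(\lambda x)$. Their $L^b$-norms are constant multiples of $\lambda^{\frac2{\A-1}-\frac1b}$. As $\lambda\to\infty$, this tends to zero for $b=p$ and to infinity for $b=p'$.

In (3) we have $p=r'$, $\A\kappa=1$ and $2-\frac\A2=\frac1r$. Let $g$ be a centered real Gaussian with $\|g\|_2=1$, and let $u$ be the $L^2$-solution with data $\varepsilon g$. The $L^p$-norm is scale invariant. So it suffices to show that, for small $\varepsilon$, the solution cannot be global with $v(t)=U(-t)u(t)$ bounded by $M$ in $L^p$.

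Suppose that it is. Then $\|u(t)\|_r\lesssim_Mt^{-\kappa}$ and $\|N(u(t))\|_{r'}\lesssim_Mt^{-1}$. The local $L^2$ theory gives $\|v(t)-\varepsilon g\|_2\le\varepsilon/4$ for $t\le t_0=c\varepsilon^{-4(\A-1)/(5-\A)}$. For $t\ge t_0$,
\[
|\langle v(t)-v(t_0),g\rangle|\lesssim_M\int_{t_0}^\infty s^{-1-\kappa}\,ds\sim\varepsilon^2.
\]
Fix $\varepsilon$ so small that $|\langle u(t),U(t)g\rangle|\ge\varepsilon/2$ for all $t\ge0$. Constants may now depend on $\varepsilon$ and $M$.

For $t\ge1$ we have $|U(t)g|\lesssim t^{-1/2}e^{-cx^2/t^2}$. Together with the bound on $\|u(t)\|_r$, this shows that the region $|x|>Rt$ contributes at most $\varepsilon/4$ to the pairing, if $R$ is large. H\"older's inequality on the remaining region gives
\begin{equation}\label{cone}
\int_{|x|\le Rt}|u(t)|^\A\,dx\gtrsim t^{1-\A/2},\qquad t\ge1.
\end{equation}
Take $0\le\chi\in C_c^\infty(\R)$ equal to one on $[-R,R]$. For large $S$ let $f=\sum_\rho\rho^{-1/r}\chi(x/\rho)$, where $\rho$ runs over the powers of two in $[S^{3/4},S]$. Then $\|f\|_r\lesssim(\log S)^{1/r}$, and for $0\le t\le S$,
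\[
\|U(t)f-f\|_r\lesssim\sum_\rho t\rho^{-2}\lesssim S^{-1/2}.
\]
Hence
\[
\int_1^S\!\int|u|^\A f\le|\langle v(S)-v(1),f\rangle|+CS^{-1/2}\log S\lesssim(\log S)^{1/r}.
\]
By \eqref{cone}, the left side is at least
\[
c\sum_\rho\rho^{-1/r}\int_{\rho/2}^\rho t^{1-\A/2}\,dt\gtrsim\log S.
\]
This is a contradiction for large $S$. \qed

\end{document}
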